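# Brinkman's law for compressible viscous fluids in three dimensions and its dependence on the Mach number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the barotropic Navier–Stokes system in a three-dimensional domain perforated by balls of the critical radius $\varepsilon^3$, on which the fluid satisfies the complete slip or Navier's condition. We assume $\gamma>3$ and an explicit lower bound on the ratio of the bulk and shear viscosities. At fixed Mach number, weak solutions converge, globally in time and for large data, to a solution of the compressible system with a linear Brinkman term. The friction coefficient differs from the one given by Stokes' law and contains the bulk viscosity. The same coefficient appears in the low Mach number limit if $\mathrm{Ma}^2\gg\varepsilon^3$, while Stokes' law is recovered if $\mathrm{Ma}^2\ll\varepsilon^3$. The proof rests on a Liouville type estimate for the pressure near a single ball.

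## 1 Introduction

Models of incompressible flow in a complicated geometry involve two idealizations: the Mach number is sent to zero, and the domain is replaced by its limit. Feireisl, Karper, Kreml and Stebel [7] performed both at once for a fluid with complete slip, on exterior domains whose radius of curvature stays above $\mathrm{Ma}^\beta$, $\beta<1/4$. It is natural to ask what happens when the geometry is much finer and, in the extreme case, when the Mach number does not tend to zero at all.

The standard test is a domain perforated by obstacles at mutual distance $\varepsilon$ and of the *critical* size $\varepsilon^3$. For an incompressible fluid the obstacles leave a friction term, *Brinkman's force*, whose coefficient is the Stokes drag of one obstacle. See Allaire [1], [2] for the no-slip and slip conditions, and Feireisl, Namlyeyeva and Nečasová [9] for time-dependent flows.

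For compressible fluids, the literature covers the neighbouring regimes. Large obstacles lead to Darcy's law (Masmoudi [16]; Höfer, Kowalczyk and Schwarzacher [12] at low Mach number). Sufficiently small ones leave the equations unchanged (Feireisl and Lu [8], Lu and Schwarzacher [15], Oschmann and Pokorný [18] for $\gamma>3$; Nečasová and Oschmann [17] in the plane). At the critical size, the incompressible Brinkman system has been derived when the Mach number vanishes fast enough (Bella and Oschmann [4]; Bella, Lemming, Marziani and Oschmann [3]). To our knowledge, no effective equation has been identified in three dimensions at the critical size and fixed Mach number, for any boundary condition. We identify it here for spherical obstacles with slip.

We consider the *Navier–Stokes system*

$$\partial_t\varrho+\operatorname{div}(\varrho u)=0,\tag{1.1}$$

$$\partial_t(\varrho u)+\operatorname{div}(\varrho u\otimes u)+\frac1{\mathrm{Ma}^2}\nabla\varrho^\gamma=\operatorname{div}\mathbb S(\nabla u),\tag{1.2}$$

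$$\mathbb S(\nabla u)=\mu\Big(\nabla u+\nabla^tu-\tfrac23\operatorname{div}u\,\mathbb I\Big)+\eta\operatorname{div}u\,\mathbb I,\qquad \nu\equiv\tfrac43\mu+\eta,$$

in $(0,T)\times\Omega_\varepsilon$. Here $\Omega_\varepsilon$ is a bounded domain $\Omega\subset\mathbb R^3$ with closed balls of radius $a=\varepsilon^3$ removed. On $\partial\Omega$ and on the union $\Sigma_\varepsilon$ of the spheres we prescribe

$$u|_{\partial\Omega}=0,\qquad u\cdot n|_{\Sigma_\varepsilon}=0,\qquad \Big[\mathbb Sn+\frac{\mu b_\varepsilon}{a}u\Big]\times n\Big|_{\Sigma_\varepsilon}=0,\tag{1.3}$$

where $n$ is the outer normal and $0\le b_\varepsilon\to b<\infty$. Complete slip, and Navier's condition with any fixed friction coefficient, correspond to $b=0$.

Two drag coefficients will appear:

$$\frac1{\Gamma_S}=\frac{3+b}{6\pi\mu(2+b)},\qquad \frac1{\Gamma_L}=\frac1{\Gamma_S}+\frac1{12\pi\nu}.\tag{1.4}$$

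The first is the classical Stokes–Basset drag of the unit ball. The second is its analogue for the Lamé operator $\operatorname{div}\mathbb S$. We show that the effective friction is $\Gamma_L$ whenever $\mathrm{Ma}^2\gg a$, in particular at fixed Mach number, and $\Gamma_S$ when $\mathrm{Ma}^2\ll a$. Thus the incompressible limit is *not* stable with respect to the domain, and it may retain the bulk viscosity.

To see the difficulty, rescale space and time by $a$ around one ball. Inertia disappears, and we are left with

$$\partial_s\varrho+\operatorname{div}(\varrho v)=0,\qquad \operatorname{div}\mathbb S(\nabla v)=\nabla P,\qquad P=\Theta\varrho^\gamma,\quad \Theta\equiv\frac a{\mathrm{Ma}^2}.\tag{1.5}$$

If $\Theta\to0$, one would like to drop $P$. However, the fluid is compressed in front of the ball, and this goes on for a time of order $1/a$. Dense fluid could accumulate there, and the energy bounds do allow $P$ to be of order one. We therefore have two tasks:

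* to show that (1.5) cannot sustain a pressure over long times, however the far-field velocity varies;
* to prove compactness of the density in the presence of a force concentrated on the obstacles.

The first task is the core of the paper. We observe that all Lamé flows past a ball, whatever their direction, conserve one and the same radial density $\varrho_*$. Renormalizing the continuity equation with respect to $\varrho/\varrho_*$ removes the far-field velocity exactly. What remains is a quadratic form in the pressure, which we prove to be coercive. For the second task we use the method of Lions [13] and of Feireisl, Novotný and Petzeltová [11].

The result has limits. It needs balls, a finite $b$, and a bulk viscosity larger than an explicit multiple of $\mu$. The no-slip condition, small bulk viscosities and the borderline $\mathrm{Ma}^2\approx a$ are not covered; see Section 6.4.

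Section 2 contains the hypotheses and the main results. Section 3 collects uniform bounds and isolates the key statement about the drag. Section 4 is devoted to the Lamé operator outside a ball, and Section 5 to the flow near one obstacle. The limit passage is carried out in Section 6.

## 2 Preliminaries and main results

Throughout, $0<\mathrm{Ma}=\mathrm{Ma}_\varepsilon\le1$, $\mu>0$, and

$$\gamma>3,\qquad \frac\nu\mu\ge\max\big\{5(2+b)^{3/2},\ (\gamma-1)(2+b)\big\}.\tag{2.1}$$

For $b=0$ and $3<\gamma\le8$, this holds as soon as $\eta\ge13\mu$. We set

$$H(\varrho)=\frac{\varrho^\gamma-1-\gamma(\varrho-1)}{\gamma-1},\qquad E=\frac12\varrho|u|^2+\frac{H(\varrho)}{\mathrm{Ma}^2}.$$

The initial density $\varrho_{0,\varepsilon}\ge0$ and momentum $j_{0,\varepsilon}$, extended by zero, satisfy

$$E_{0,\varepsilon}\equiv\int_{\Omega_\varepsilon}\Big(\frac{|j_{0,\varepsilon}|^2}{2\varrho_{0,\varepsilon}}+\frac{H(\varrho_{0,\varepsilon})}{\mathrm{Ma}^2}\Big)\le c,\qquad j_{0,\varepsilon}\to j_0\ \text{ weakly in }L^{\frac{2\gamma}{\gamma+1}}(\Omega).\tag{2.2}$$

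### 2.1 Weak solutions

A pair $(\varrho,u)$ is a *weak solution* of (1.1)–(1.3) if the following hold.

* $0\le\varrho\in C_w([0,T];L^\gamma)$ and $\varrho u\in C_w([0,T];L^{2\gamma/(\gamma+1)})$ attain the initial data. The velocity $u\in L^2(0,T;W^{1,2}(\Omega_\varepsilon))$ satisfies the first two conditions in (1.3).
* Equation (1.1) holds in $\mathcal D'((0,T)\times\mathbb R^3)$, with $\varrho$ extended by zero.
* For all $\tau\in[0,T]$ and all smooth $\varphi$ vanishing near $\partial\Omega$ and tangent to $\Sigma_\varepsilon$,
$$\Big[\int_{\Omega_\varepsilon}\varrho u\cdot\varphi\Big]_0^\tau=\int_0^\tau\!\!\int_{\Omega_\varepsilon}\Big(\varrho u\cdot\partial_t\varphi+(\varrho u\otimes u-\mathbb S):\nabla\varphi+\frac{\varrho^\gamma\operatorname{div}\varphi}{\mathrm{Ma}^2}\Big)-\frac{\mu b_\varepsilon}a\int_0^\tau\!\!\int_{\Sigma_\varepsilon}u\cdot\varphi.\tag{2.3}$$
* For a.a. $\tau$,
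$$\int_{\Omega_\varepsilon}E(\tau)+\int_0^\tau\!\!\int_{\Omega_\varepsilon}\mathbb S(\nabla u):\nabla u+\frac{\mu b_\varepsilon}a\int_0^\tau\!\!\int_{\Sigma_\varepsilon}|u|^2\le E_{0,\varepsilon}.\tag{2.4}$$

This is the class of the existence theory [13], [11]; see [10] for slip conditions. Since $\varrho\in L^2$, the continuity equation can be renormalized by the theorem of DiPerna and Lions [6].

### 2.2 Admissible domains

Let $\Omega$ be a bounded smooth domain and $\Omega_\varepsilon=\Omega\setminus\bigcup_i\overline{B(x_i,a)}$, $a=\varepsilon^3$. The centres $x_i=x_i^\varepsilon$ satisfy:

* the balls $B_i\equiv B(x_i,\varepsilon)$ are disjoint and contained in $\Omega$;
* $a\sum_i\delta_{x_i}\to\lambda\,dx$ weakly-$*$ as measures.

Then there are at most $c/a$ obstacles, and $\lambda\in L^\infty(\Omega)$. No periodicity is assumed.

Every $u\in W^{1,2}(\Omega_\varepsilon)$ extends into the obstacles, linearly, in such a way that

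$$\|\nabla u+\nabla^tu\|_{L^2(\Omega)}\le c\|\nabla u+\nabla^tu\|_{L^2(\Omega_\varepsilon)}.\tag{2.5}$$

Indeed, on each shell $a<|x-x_i|<2a$ we subtract a rigid motion, apply Korn's inequality, extend, and add the rigid motion back. The resulting estimate is scale invariant. Velocities are always extended in this way, and by zero outside $\Omega$.

### 2.3 Main results

**Theorem 2.1.** *Assume (2.1) and (2.2), and let $\mathrm{Ma}=1$. Suppose that $\varrho_{0,\varepsilon}\to\varrho_0$ in $L^\gamma(\Omega)$ and $E_{0,\varepsilon}\to E_0$. Let $(\varrho_\varepsilon,u_\varepsilon)$ be weak solutions of (1.1)–(1.3) in the domains of Section 2.2. Then, along a subsequence,*

$$\varrho_\varepsilon\to\varrho\ \text{ in }L^q((0,T)\times\Omega),\ 1\le q<\gamma,\qquad u_\varepsilon\to u\ \text{ weakly in }L^2(0,T;W_0^{1,2}(\Omega)).$$

*The limit is a renormalized weak solution, with data $(\varrho_0,j_0)$, of*

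$$\partial_t\varrho+\operatorname{div}(\varrho u)=0,\qquad \partial_t(\varrho u)+\operatorname{div}(\varrho u\otimes u)+\nabla\varrho^\gamma+\Gamma_L\lambda u=\operatorname{div}\mathbb S(\nabla u)\tag{2.6}$$

*in $(0,T)\times\Omega$. For a.a. $\tau$ it satisfies*

$$\int_\Omega E(\tau)+\int_0^\tau\!\!\int_\Omega\big(\mathbb S(\nabla u):\nabla u+\Gamma_L\lambda|u|^2\big)\le E_0.\tag{2.7}$$

**Theorem 2.2.** *Assume (2.1) and (2.2), and let $\mathrm{Ma}\to0$. Suppose that $\mathrm{Ma}^2/a$ tends to $\infty$ or to $0$, and put $\Gamma=\Gamma_L$ in the first case and $\Gamma=\Gamma_S$ in the second. Then any family of weak solutions satisfies $\varrho_\varepsilon\to1$ in $L^\infty(0,T;L^2(\Omega))$ and, along a subsequence, $u_\varepsilon\to u$ weakly in $L^2(0,T;W^{1,2}_0(\Omega))$. The limit belongs to $L^\infty(0,T;L^2(\Omega))$ and is a weak solution of*

$$\operatorname{div}u=0,\qquad \partial_tu+\operatorname{div}(u\otimes u)+\nabla\Pi+\Gamma\lambda u=\mu\Delta u,\tag{2.8}$$

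*whose initial value is the Helmholtz projection of $j_0$.*

No smallness of the data and no regularity of the limit are required. Vacuum is allowed in Theorem 2.1, and the data in Theorem 2.2 may be ill-prepared.

## 3 Uniform bounds

We omit the index $\varepsilon$ when no confusion can arise.

### 3.1 Energy bounds

By (2.4), (2.5) and Korn's inequality in $W_0^{1,2}(\Omega)$,

$$\|\varrho\|_{L^\infty L^\gamma}+\|\sqrt\varrho\,u\|_{L^\infty L^2}+\|u\|_{L^2W_0^{1,2}(\Omega)}+\Big\|\frac{\varrho-1}{\mathrm{Ma}}\Big\|_{L^\infty L^2(\Omega_\varepsilon)}\le c.\tag{3.1}$$

In particular, $\varrho u$ is bounded in $L^2L^2$ and $\varrho u\otimes u$ in $L^1L^{3/2}$. We pass to a subsequence along which $u_\varepsilon$ converges weakly.

Let $U_i(t)$ be the mean of $u$ over $B_i$, and set

$$N_i(t)^2=\frac1a\|u(t)\|_{W^{1,2}(B_i)}^2,\qquad E_i(t)=\int_{B_i\cap\Omega_\varepsilon}E(t).$$

Then

$$a\sum_i\int_0^TN_i^2\,dt\le c,\qquad \sum_iE_i(t)\le c.\tag{3.2}$$

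The functions $a\sum_i1_{B_i}/|B_i|$ converge to $\lambda$ weakly-$*$ in $L^\infty(\Omega)$, hence strongly in $W^{-1,2}(\Omega)$. Therefore, for smooth $\varphi$,

$$a\sum_i\int_0^TU_i\cdot\varphi(t,x_i)\,dt\to\int_0^T\!\!\int_\Omega\lambda u\cdot\varphi.\tag{3.3}$$

### 3.2 Inner variables

Fix $i$ and $t_0$, and drop the index $i$. Put

$$y=\frac{x-x_i}a,\quad s=\frac{t-t_0}a,\quad v(s,y)=u(t,x),\quad r=|y|,\quad e=\frac yr,$$

and $D=\{r>1\}$, $\Sigma=\{r=1\}$. The ball $B_i$ becomes $\{r<R_\varepsilon\}$ with $R_\varepsilon=\varepsilon^{-2}$. On this set, with norms taken in $y$,

$$|U|+\|\nabla v\|_{L^2}+\|v-U\|_{L^6}+\|v\|_{L^2(\Sigma)}\le cN,\qquad a\|\varrho\|_{L^3}\le c\,\varepsilon^{1-3/\gamma}.\tag{3.4}$$

The last bound holds because $a\|\varrho\|_{L^3}$ is the $L^3(B_i)$ norm in $x$.

Let $P$ and $\Theta$ be as in (1.5). Since $|\varrho^\gamma-1|\le c(|\varrho-1|+H)$ and $(\varrho-1)^2\le cH$,

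$$R_\varepsilon^{-3}\int_{1<r<R_\varepsilon}|P-\Theta|\,dy\le c\big(\sqrt{\Theta E_i}+E_i\big).\tag{3.5}$$

Introduce the form

$$\mathcal A(v,\psi)=\int_D\mathbb S(\nabla v):\nabla\psi+\mu b\int_\Sigma v\cdot\psi.$$

Let $\psi$ be tangent to $\Sigma$, compactly supported in time, and supported in $r<R_\varepsilon$. Then (2.3) becomes

$$\int\mathcal A(v,\psi)\,ds-\int\!\!\int_D(P-\Theta)\operatorname{div}\psi=\int\mathcal R(\psi)\,ds,\tag{3.6}$$

where

$$\mathcal R(\psi)=a\int_D(\varrho v\cdot\partial_s\psi+\varrho v\otimes v:\nabla\psi)+\mu(b-b_\varepsilon)\int_\Sigma v\cdot\psi.$$

Writing $v=U+(v-U)$ and using (3.4), we get

$$|\mathcal R(\psi)|\le c\,\varepsilon^{1-3/\gamma}\big(N\|\partial_s\psi\|_{L^{3/2}\cap L^2}+N^2\|\nabla\psi\|_{L^{3/2}\cap L^3}\big)+c|b_\varepsilon-b|N\|\psi\|_{L^2(\Sigma)}.\tag{3.7}$$

Finally, $\sigma\equiv P^{1/\gamma}$ solves the continuity equation. Let $f\in C^\infty(D)$ be positive, let $\Phi=\sigma/f$, and let $B\in C^1$ have a bounded derivative. Renormalization gives, in $D$,

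$$\partial_s\big(fB(\Phi)\big)+\operatorname{div}\big(fB(\Phi)v\big)+\big(\Phi B'(\Phi)-B(\Phi)\big)\operatorname{div}(fv)=0.\tag{3.8}$$

### 3.3 The drag

Fix $\chi\in C_c^\infty(\{r<2\})$ with $0\le\chi\le1$ and $\chi=1$ near $\{r\le1\}$. For $h\in\mathbb R^3$ let $W^h=\frac12\operatorname{curl}(\chi\,h\times y)$. This field is solenoidal and equals $h$ near the unit ball. Define the *drag* $\mathcal F(v)\in\mathbb R^3$ by

$$\mathcal F(v)\cdot h=-\int_D\mathbb S(\nabla v):\nabla W^h.$$

Note that $|\mathcal F(v_i)|\le cN_i$. Both theorems will be deduced from the following statement, which is proved in Sections 4 and 5.

**Proposition 3.1.** *Let $\Gamma=\Gamma_L$ if $\Theta\to0$, and $\Gamma=\Gamma_S$ if $\Theta\to\infty$. Then, for every $\varphi\in C^1([0,T]\times\overline\Omega;\mathbb R^3)$,*

$$a\sum_i\int_0^T\mathcal F(v_i)\cdot\varphi(t,x_i)\,dt\to\Gamma\int_0^T\!\!\int_\Omega\lambda u\cdot\varphi.$$

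## 4 The Lamé operator outside a ball

We write $m=2+b$ and $\delta=\mu/\nu$.

### 4.1 Weak formulation and explicit solutions

Let

$$V=\{\psi\in L^6(D;\mathbb R^3):\ \nabla\psi\in L^2,\ \psi\cdot e|_\Sigma=0\}.$$

Smooth fields with bounded support are dense in $V$, and the same is true in its solenoidal subspace. For fields tangent to $\Sigma$ we have $(\psi\cdot\nabla v)\cdot e=-v\cdot\psi$ on $\Sigma$. Integration by parts therefore gives, for $\psi\in V$ and tangent $v$ with $\nabla v\in L^2$,

$$\mathcal A(v,\psi)=\int_D\big(\nu\operatorname{div}v\operatorname{div}\psi+\mu\operatorname{curl}v\cdot\operatorname{curl}\psi\big)+\mu m\int_\Sigma v\cdot\psi,\tag{4.1}$$

$$\|\nabla\psi\|_{L^2}^2=\|\operatorname{div}\psi\|_{L^2}^2+\|\operatorname{curl}\psi\|_{L^2}^2+\|\psi\|^2_{L^2(\Sigma)}.\tag{4.2}$$

Thus $\mathcal A$ is coercive on $V$. For $P\in L^2(D)$ there is a unique $z[P]\in V$ with

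$$\mathcal A(z[P],\psi)=\int_DP\operatorname{div}\psi\quad\text{for all }\psi\in V.$$

The flow with far field $h$ and no pressure is

$$w^h=h-\frac{\kappa}r\big((1+\delta)h+(1-\delta)(h\cdot e)e\big)+\frac{1-2\kappa}{2r^3}\big(h-3(h\cdot e)e\big),\qquad \kappa=\frac{3m}{4(m+1)+2\delta m}.\tag{4.3}$$

The second term is Kelvin's fundamental solution with force $-8\pi\mu\kappa h=-\Gamma_Lh$. The third is the gradient of a harmonic dipole. Hence $\operatorname{div}\mathbb S(\nabla w^h)=0$, and $\int_{r=R}\mathbb S(\nabla w^h)e=\Gamma_Lh$ for all $R\ge1$. Moreover,

$$w^h\cdot e=\Big(1-\frac1r\Big)A(r)\,h\cdot e,\qquad A(r)=1+(1-2\kappa)\Big(\frac1r+\frac1{r^2}\Big),\qquad \operatorname{div}w^h=\frac{2\kappa\delta}{r^2}\,h\cdot e.\tag{4.4}$$

The tangential part of $w^h$ is that of $h$ multiplied by

$$\mathcal T(r)=1-\frac{\kappa(1+\delta)}r+\frac{1-2\kappa}{2r^3}.$$

The value of $\kappa$ is the one for which $\mathcal T'(1)=(1+b)\mathcal T(1)$, and this is Navier's condition on $\Sigma$.

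Let $\mathcal A_R$ denote the nonnegative form obtained by replacing $D$ with $\{1<r<R\}$ in the definition of $\mathcal A$. For $v$ tangent to $\Sigma$, $U\in\mathbb R^3$ and $R\ge2$, integration by parts and the scaled trace inequality give

$$\mathcal A_R(v,w^h)=\int_{r=R}\mathbb S(\nabla w^h)e\cdot v=\Gamma_LU\cdot h+O\big(R^{-1/2}|h|\,(\|v-U\|_{L^6}+\|\nabla v\|_{L^2})\big).\tag{4.5}$$

In particular, $\mathcal A(w^h,\psi)=0$ for $\psi\in V$, and $\mathcal A(w^h,w^h)=\Gamma_L|h|^2$.

Setting $\delta=0$ in (4.3) gives the classical Stokes flow $w_S^h$. It is solenoidal, satisfies $\mathcal A(w_S^h,\psi)=0$ for solenoidal $\psi\in V$, and has $\mathcal F(w_S^h)=\Gamma_Sh$.

### 4.2 An invariant density

In (4.4), the radial velocity and the divergence have the same angular factor. Define $\varrho_*=\varrho_*(r)$ by

$$(\log\varrho_*)'=-\frac{2\kappa\delta}{r(r-1)A(r)},\qquad \varrho_*(\infty)=1.$$

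Then

$$\operatorname{div}(\varrho_*w^h)=0\qquad\text{for every }h\in\mathbb R^3.\tag{4.6}$$

The function $A$ is monotone and $\kappa\le\frac{3m}{4(m+1)}$. Hence $A\ge\min\{1,3-4\kappa\}\ge\frac3{m+1}$, and

$$0\le-(\log\varrho_*)'\le\frac{\delta m}{2r(r-1)}.\tag{4.7}$$

Let $\omega=\varrho_*^{1-\gamma}$ and $\xi=1-1/r$. We have $(\log\xi)'=\frac1{r(r-1)}$, and $(\gamma-1)\delta m\le1$ by (2.1). It follows that

$$\omega\text{ is increasing},\qquad \omega\,\xi^{-1/2}\text{ is nonincreasing},\qquad \xi^{1/2}\le\omega\le1.\tag{4.8}$$

Since $\frac{\gamma+1}{2(\gamma-1)}<1$, we also get

$$\int_{1<r<R}\varrho_*^{\gamma+1}\,dy\le cR^3.\tag{4.9}$$

We use the norms

$$\|P\|_\omega^2=\int_D\omega P^2,\qquad \|P\|_*^2=\int_D\omega\,r^{-1/2}P^2.$$

### 4.3 Weighted estimates

For $g$ with bounded support, let $\Psi[g]$ be the decaying solution of $\Delta\Psi=g$ in $D$ with $\partial_r\Psi|_\Sigma=0$.

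**Lemma 4.1.** *For $g\in L^2(D)$ with bounded support,*

$$\|\nabla\Psi[g]\|_{L^2(\Sigma)}^2\le\frac\pi2\|g\|_*^2,\qquad \Big\|\frac{\partial_r\Psi[g]}{r(r-1)}\Big\|_\omega\le8\|g\|_*.$$

**Proof:** The weights are radial, so we may take $g=g(r)Y_l$, with $Y_l$ a normalized spherical harmonic of degree $l$. Then $\|g\|_*^2=\int_1^\infty\omega t^{3/2}g^2\,dt$, and $\Psi=\Psi(r)Y_l$ with

$$\Psi(r)=-\frac1{2l+1}\int_1^\infty\Big(\frac{\min(r,t)^l}{\max(r,t)^{l+1}}+\frac l{l+1}(rt)^{-l-1}\Big)g(t)\,t^2dt.$$

In particular, $\Psi(1)=-\frac1{l+1}\int_1^\infty t^{1-l}g\,dt$. For $l\ge1$, the Cauchy–Schwarz inequality and (4.8) give

$$l(l+1)\Psi(1)^2\le\frac l{l+1}\|g\|_*^2\int_1^\infty t^{\frac12-2l}\xi^{-\frac12}dt.$$

The last integral is Euler's beta function at $(2l-\frac32,\frac12)$. It equals $\pi$ for $l=1$ and is at most $3\pi/8$ for $l\ge2$. This proves the first estimate.

Next,

$$\Psi'(r)=\int_1^r\frac{(l+1)t^l+l\,t^{-l-1}}{(2l+1)\,r^{l+2}}\,g\,t^2dt-\frac{l\,(r^{l-1}-r^{-l-2})}{2l+1}\int_r^\infty t^{1-l}g\,dt.$$

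Since $1-r^{-2l-1}\le(2l+1)\xi$, we obtain

$$\frac{|\Psi'(r)|}{r-1}\le\frac1{r-1}\int_1^r|g|\,dt+l\int_r^\infty\Big(\frac rt\Big)^{l-2}|g|\,\frac{dt}t\equiv J_1+J_2.$$

The norm to be estimated is that of $|\Psi'|/(r-1)$ in $L^2(\omega\,dr)$.

By (4.8), $\omega(r-1)^{-1/2}$ is nonincreasing. Hardy's inequality with the weight $(r-1)^{1/2}$ then yields

$$\int\omega J_1^2\,dr\le\int(r-1)^{-\frac32}\Big(\int_1^r\omega^{\frac12}(t-1)^{-\frac14}|g|\,dt\Big)^2dr\le16\int\omega g^2dt\le16\|g\|_*^2.$$

For $l\ge1$, put $\tilde g=\omega^{1/2}t^{3/4}|g|$. As $\omega$ is increasing and $r\ge1$,

$$\omega^{1/2}J_2\le l\int_1^\infty\theta^{\frac54-l}\,\tilde g(\theta r)\,\frac{d\theta}\theta.$$

By Minkowski's inequality, the $L^2(dr)$ norm of the right-hand side is at most $\frac l{l-3/4}\|g\|_*\le4\|g\|_*$. Q.E.D.

Define the linear operator

$$\mathcal K[P]=\frac\nu{\varrho_*}\operatorname{div}\big(\varrho_*z[P]\big)-P.$$

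The next lemma is the coercivity announced in the introduction.

**Lemma 4.2.** *For all $P\in L^2(D)$, we have $\|\mathcal K[P]\|_\omega\le0.98\,\|P\|_*$.*

**Proof:** By density, we may assume that $P$ has bounded support. Write $\nu z[P]=\nabla\Psi+Z$ with $\Psi=\Psi[P]$. Then

$$\mathcal K[P]=\operatorname{div}Z+(\partial_r\Psi+Z\cdot e)(\log\varrho_*)'.$$

By (4.1), $\mathcal A(Z,\psi)=-\mu m\int_\Sigma\nabla\Psi\cdot\psi$ for $\psi\in V$. Take $\psi=Z$, and put $\alpha_1=\|\nabla\Psi\|_{L^2(\Sigma)}$ and $\alpha_2=\|Z\|_{L^2(\Sigma)}$. We get

$$\delta^{-1}\|\operatorname{div}Z\|_{L^2}^2+\|\operatorname{curl}Z\|_{L^2}^2+m\alpha_2^2\le m\alpha_1\alpha_2.$$

Together with (4.2), this gives

$$\|\operatorname{div}Z\|^2_{L^2}\le\frac{\delta m}4\alpha_1^2,\qquad \|\nabla Z\|_{L^2}^2\le m\alpha_1\alpha_2-(m-1)\alpha_2^2\le\frac m2\alpha_1^2.$$

Since $Z\cdot e=0$ on $\Sigma$, Hardy's inequality along rays gives $\big\|\frac{Z\cdot e}{r(r-1)}\big\|_{L^2}\le2\|\nabla Z\|_{L^2}$. Using (4.7), $\omega\le1$ and Lemma 4.1, we arrive at

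$$\|\mathcal K[P]\|_\omega\le\Big(\sqrt{\frac{\pi\delta m}8}+\frac{\delta m}2\big(8+\sqrt{\pi m}\big)\Big)\|P\|_*.$$

By (2.1), $\delta m^{3/2}\le1/5$, and $m\ge2$. The constant is therefore at most $0.236+0.566+0.178=0.98$. Q.E.D.

## 5 The flow near one obstacle

Fix $\Lambda,L\ge1$. A *window* is a pair $(i,I)$, where $I=(t_0,t_0+aL)\subset(0,T)$. It is *good* if

$$\frac1{|I|}\int_IN_i^2\,dt\le\Lambda,\qquad \frac1{|I|}\int_IE_i\,dt\le\sqrt a.$$

In Sections 5.1–5.4 we consider an arbitrary sequence of good windows with $\varepsilon\to0$, written in the inner variables, so that $s\in(0,L)$. By (3.4), we may assume that $U_\varepsilon\to U$ weakly in $L^2(0,L)$ and $v_\varepsilon\to v$ weakly in $L^2(0,L;W^{1,2}_{\rm loc}(\mathbb R^3))$. For a.a. $s$ we then have $v-w^U\in V$, and

$$\int_0^L\big(|U|^2+\|\nabla v\|_{L^2}^2+\|v-U\|_{L^6}^2\big)\,ds\le cL.\tag{5.1}$$

Constants $c$ in this section may depend on $\Lambda$. Unless stated otherwise, they do not depend on $L$.

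### 5.1 The effective viscous flux

We call a sequence $g_\varepsilon$ *admissible* in either of two cases:

* it is a fixed function in $C_c^\infty((0,L)\times\overline D)$;
* it is bounded in $L^\infty$, and $\partial_sg_\varepsilon=\operatorname{div}g^1_\varepsilon+g_\varepsilon^0$ with $g^1_\varepsilon,g_\varepsilon^0$ bounded in $L^2$, all three functions being supported in a fixed compact subset of $(0,L)\times D$.

By (3.8), $g_\varepsilon=\theta\,\beta(\sigma_\varepsilon/f)$ is admissible if $\theta\in C_c^\infty((0,L)\times D)$ and $\beta\in C^1$ is constant for large arguments.

**Lemma 5.1.** *For an admissible sequence,*

$$\int\!\!\int_Dg_\varepsilon\,(P_\varepsilon-\Theta-\nu\operatorname{div}v_\varepsilon)=\mu m\int\!\!\int_\Sigma v_\varepsilon\cdot\nabla\Psi[g_\varepsilon]+o(1+\sqrt\Theta).\tag{5.2}$$

*If moreover $g_\varepsilon\to g$ weakly, then $\nabla\Psi[g_\varepsilon]\to\nabla\Psi[g]$ in $L^2((0,L)\times\Sigma)$.*

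**Proof:** Constants in this proof depend on $L$ and on the sequence. Let $\Psi=\Psi[g_\varepsilon]$. By elliptic regularity, $\nabla\Psi$ is bounded in $L^\infty(0,L;W^{1,3}_{\rm loc}(\overline D))$. By the energy estimate for the Neumann problem, $\partial_s\nabla\Psi$ is bounded in $L^2((0,L)\times D)$. The last assertion follows from the Aubin–Lions lemma and compactness of the trace.

Outside a fixed ball, $\Psi$ is harmonic. There,

$$r^2|\nabla\Psi|+r^3|\nabla^2\Psi|\le c,\qquad r^2|\partial_s\nabla\Psi|\le c\big(1+\|g^1_\varepsilon(s)\|_{L^2}+\|g^0_\varepsilon(s)\|_{L^2}\big).$$

Take $\psi=\chi(2y/R_\varepsilon)\nabla\Psi$ in (3.6); this is justified by mollifying $g_\varepsilon$. By (3.7), the right-hand side is $O(\varepsilon^{1-3/\gamma}\log R_\varepsilon+|b_\varepsilon-b|)$. The terms in which the cut-off is differentiated contain a factor $O(R_\varepsilon^{-3})$. They contribute $O(R_\varepsilon^{-3/2})$ to the viscous term and, by (3.5), $O(a^{1/4}\sqrt\Theta+\sqrt a)$ to the pressure term. By (4.1), the remaining terms are those in (5.2). Q.E.D.

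### 5.2 The limit system for $\Theta\to0$

Lemma 5.1 with fixed $g\ge0$ shows that $P_\varepsilon$ is bounded in $L^1_{\rm loc}((0,L)\times\overline D)$. Let $\overline P$ be a weak-$*$ limit in measures. It satisfies

$$\int\!\!\int g\,(\overline P-\nu\operatorname{div}v)=\mu m\int\!\!\int_\Sigma v\cdot\nabla\Psi[g].\tag{5.3}$$

By Lemma 4.1, the right-hand side is at most $c\sqrt L\,\|g\|_{L^2}$. Hence $\overline P$ is a function in $L^2((0,L)\times D)$, and it does not charge $\Sigma$. Passing to the limit in (3.6), we find $\mathcal A(v,\psi)=\int\overline P\operatorname{div}\psi$ for all $\psi\in V$ and a.a. $s$. That is,

$$v=w^U+z[\overline P].\tag{5.4}$$

Next take $g_\varepsilon=\theta\beta(\sigma_\varepsilon)$ with $0\le\theta\le1$ and $0\le\beta(\sigma)\le\sigma^\gamma$. Then $g_\varepsilon^2\le g_\varepsilon P_\varepsilon$, and (5.2) gives

$$\int\!\!\int g_\varepsilon P_\varepsilon\le c\sqrt L\,\Big(\int\!\!\int g_\varepsilon P_\varepsilon\Big)^{1/2}+o(1).$$

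So $\limsup\int\!\!\int\theta\beta(\sigma_\varepsilon)P_\varepsilon\le cL$, with $c$ independent of $\theta$ and $\beta$. Consequently, $P_\varepsilon$ is locally equi-integrable in $(0,L)\times D$.

From now on, a bar denotes the average with respect to a Young measure generated by $\sigma_\varepsilon$. This is consistent with the notation $\overline P$. Letting $\beta\uparrow\sigma^\gamma$ and $\theta\uparrow1$, we get

$$\int_0^L\!\!\int_D\overline{P^2}\le cL.\tag{5.5}$$

Now let $\Phi=\sigma/\varrho_*$. Let $\beta\in C^1$ vanish near $0$ and be constant for large arguments. Comparing (5.2) for $g_\varepsilon=\theta\beta(\Phi_\varepsilon)$ with (5.3) for its weak limit, we find

$$\nu\,\beta(\Phi_\varepsilon)\operatorname{div}v_\varepsilon\to\overline{\beta P}+\overline\beta\,(\nu\operatorname{div}v-\overline P)\quad\text{in distributions}.\tag{5.6}$$

We pass to the limit in (3.8) with $f=\varrho_*$ and $B(\Phi)=\Phi\int_0^\Phi\beta(\tau)\tau^{-2}d\tau$, so that $\Phi B'-B=\beta$. The functions $B(\Phi_\varepsilon)$ and $\beta(\Phi_\varepsilon)$ are bounded in $L^\gamma_{\rm loc}$. By (3.8) and the Aubin–Lions lemma, they are compact in $L^2_{\rm loc}W^{-1,2}_{\rm loc}$. Their products with $v_\varepsilon$ therefore converge to $\overline Bv$ and $\overline\beta v$.

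By (5.4) and (4.6),

$$\nu\operatorname{div}v-\overline P+\nu v\cdot\nabla\log\varrho_*=\mathcal K[\overline P].$$

Hence $Y\equiv\varrho_*\overline B$ satisfies

$$\partial_sY+\operatorname{div}(Yv)+\frac{\varrho_*}\nu\Big(\overline{\beta P}+\overline\beta\,\mathcal K[\overline P]\Big)=0\quad\text{in }\mathcal D'((0,L)\times D).\tag{5.7}$$

The far-field velocity $U(s)$ has disappeared from the source term.

### 5.3 Decay of the pressure

**Lemma 5.2.** *There is a function $\varpi(L)\to0$ as $L\to\infty$, depending on $\Lambda$ but not on the sequence of windows, such that*

$$\frac1L\int_0^L\|\overline P\|_*\,ds\le\varpi(L).$$

**Proof:** Fix $k\in(0,1)$ and set $Q=P\,1_{\{\Phi>k\}}$. Take $\beta$ in (5.7) with $0\le\beta(\Phi)\le\Phi^\gamma1_{\{\Phi>k\}}$. Since $\varrho_*\Phi^\gamma=\omega P$ and $\varrho_*\ge1$, we have

$$\varrho_*\overline\beta\le\omega\overline Q,\qquad 0\le Y\le\overline Q\le\min\big\{\overline P,\ k^{-\gamma}\overline{P^2}\big\}.$$

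By (5.5) and Lemma 4.2, the source term in (5.7) is integrable.

*Step 1: integration of (5.7).* We test (5.7) with $\exp(-r/R)$. There is no contribution from $\Sigma$. Indeed, a cut-off in the layer $1<r<1+d$ produces an error bounded by $c\int\!\!\int_{1<r<1+d}Y|v\cdot e|/(r-1)$. This tends to zero with $d$, because $Y\in L^2$ and, by Hardy's inequality, $v\cdot e/(r-1)\in L^2$ near $\Sigma$.

Let $Y_R(s)=\int_D\exp(-r/R)Y$ and $M(s)=|U|+\|v-U\|_{L^6}$. Using $\|\cdot\|_{L^{6/5}}\le\|\cdot\|_{L^1}+\|\cdot\|_{L^2}$ in the convective term, we obtain

$$Y_R'+\frac1\nu\int_D\exp(-r/R)\,\varrho_*\overline{\beta P}\le\frac1\nu\|\overline Q\|_\omega\|\mathcal K[\overline P]\|_\omega+\frac{cM}R\big(Y_R+\|\overline P\|_{L^2}\big).\tag{5.8}$$

By (5.5), the times $s_0\in(0,\sqrt L)$ with $\int_D\overline{P^2}(s_0)\le c\sqrt L$ form a set of positive measure. We choose one of them such that $Y_R(s_0)\le ck^{-\gamma}\sqrt L$ for all $R\in\mathbb N$ and for a sequence of functions $\beta$ increasing to $\Phi^\gamma1_{\{\Phi>k\}}$.

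Both $M$ and $M\|\overline P\|_{L^2}$ are integrable in $s$. By Gronwall's lemma, $Y_R$ is bounded on $(s_0,L)$ uniformly in $R$. Hence the integral of the last term in (5.8) vanishes as $R\to\infty$. Letting $\beta$ increase, we conclude that

$$X^2\equiv\int_{s_0}^L\!\!\int_D\omega\,\overline{Q^2}\le ck^{-\gamma}\sqrt L+\int_{s_0}^L\|\overline Q\|_\omega\|\mathcal K[\overline P]\|_\omega\,ds.$$

*Step 2: absorption.* Put $X_0^2=\int_0^L\|\overline P-\overli Q\|_*^2\,ds$. We have $\|\overline P\|_*\le\|\overline Q\|_\omega+\|\overline P-\overline Q\|_*$ and $\overline Q^{\,2}\le\overline{Q^2}$. Lemma 4.2 thus gives

$$X^2\le ck^{-\gamma}\sqrt L+0.98\,X(X+X_0).$$

As $X$ is finite by (5.5), it follows that $X^2\le c(k^{-\gamma}\sqrt L+X_0^2)$.

Next, $0\le\overline P-\overline Q\le\min\{k^\gamma\varrho_*^\gamma,\overline P\}$. We use the first bound and (4.9) for $r<R$, and the second bound for $r>R$. This yields

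$$X_0^2\le cL\big(k^{2\gamma}R^3+R^{-1/2}\big).$$

By (5.5), the interval $(0,s_0)$ contributes at most $cL^{3/4}$ to $\int_0^L\|\overline P\|_*\,ds$. Altogether,

$$\frac1L\int_0^L\|\overline P\|_*\,ds\le cL^{-1/4}+c\big(k^{-\gamma}L^{-1/2}+k^{2\gamma}R^3+R^{-1/2}\big)^{1/2}.$$

The right-hand side becomes arbitrarily small if we choose $R$ large, then $k$ small, and then $L$ large. Q.E.D.

The field $w^h-h+W^h$ belongs to $V$. Using it as a test function for (5.4), together with (4.5), we get

$$\mathcal F(v)\cdot h=\Gamma_LU\cdot h-\int_D\overline P\operatorname{div}w^h.$$

By (4.4) and (4.8), the last integral is at most $c|h|\|\overline P\|_*$ in absolute value. Therefore

$$\frac1L\int_0^L|\mathcal F(v)-\Gamma_LU|\,ds\le c\,\varpi(L).\tag{5.9}$$

### 5.4 The limit system for $\Theta\to\infty$

Let $\beta(\varrho)=\frac{\varrho-1}{\varrho+1}$. The renormalized equation reads

$$\partial_s\beta+\operatorname{div}(\beta v)+\Big(\frac12-\beta-\frac{\beta^2}2\Big)\operatorname{div}v=0.\tag{5.10}$$

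Hence $g_\varepsilon=\theta\beta(\varrho_\varepsilon)$ is admissible for $0\le\theta\in C_c^\infty((0,L)\times D)$. Since $\beta\,(P-\Theta)\ge\Theta\beta^2$, Lemma 5.1 gives

$$\Theta\int\!\!\int\theta\beta(\varrho_\varepsilon)^2\le c(\theta,L)\,(1+\sqrt\Theta).$$

So $\beta(\varrho_\varepsilon)\to0$ in $L^2_{\rm loc}$, and (5.10) yields $\operatorname{div}v=0$. Passing to the limit in (3.6), we get $\mathcal A(v,\psi)=0$ for all solenoidal $\psi\in V$. By coercivity, $v=w_S^U$. Thus

$$\mathcal F(v)=\Gamma_SU.\tag{5.11}$$

### 5.5 Proof of Proposition 3.1

Fix $\Lambda\ge1$ and $\vartheta>0$, and choose $L$ so large that the right-hand side of (5.9) is less than $\vartheta$. We claim that, for small $\varepsilon$, every good window satisfies

$$\Big|\frac1{|I|}\int_I\big(\mathcal F(v_i)-\Gamma U_i\big)\,dt\Big|\le\vartheta.$$

Otherwise there is a sequence of good windows violating this bound. Since $\mathcal F$ is linear and continuous, its weak limit contradicts (5.9) or (5.11).

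Now divide $(0,T)$ into intervals of length $aL$ and one shorter remainder. By (3.2) and Chebyshev's inequality, the sum of $a|I|$ over all windows that are not good is at most $c(\Lambda^{-1}+\sqrt a)$. We also have $|\mathcal F(v_i)|+|U_i|\le cN_i$, and $\varphi(\cdot,x_i)$ oscillates by $O(aL)$ on each window. By the Cauchy–Schwarz inequality and (3.2),

$$\limsup_{\varepsilon\to0}\Big|a\sum_i\int_0^T\big(\mathcal F(v_i)-\Gamma U_i\big)\cdot\varphi(t,x_i)\,dt\Big|\le c(\vartheta+\Lambda^{-1/2}),$$

with $c$ independent of $\vartheta$ and $\Lambda$. In view of (3.3), the proof is complete. Q.E.D.

## 6 Passage to the limit

Let $\chi_i=\chi((x-x_i)/a)$ and $\zeta=1-\sum_i\chi_i$. To a smooth field $\varphi$ with compact support in $\Omega$ we associate

$$\tilde\varphi=\zeta\varphi-\sum_i\nabla\chi_i\times\int_0^1\tau\,\varphi\big(x_i+\tau(x-x_i)\big)\times(x-x_i)\,d\tau.$$

Corrections of this type are due to Bravin [5]. The curl of the integral is

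$$\varphi-(x-x_i)\int_0^1\tau^2(\operatorname{div}\varphi)\big(x_i+\tau(x-x_i)\big)\,d\tau.$$

Hence $\tilde\varphi$ has the following properties:

* it vanishes near the obstacles, and it is solenoidal if $\varphi$ is;
* $\operatorname{div}\tilde\varphi-\zeta\operatorname{div}\varphi$ is bounded and supported in $S_\varepsilon\equiv\bigcup_i\{a<|x-x_i|<2a\}$;
* $\tilde\varphi-\varphi+\sum_iW^{\varphi(x_i)}((x-x_i)/a)$ has a bounded gradient and is supported in $\bigcup_iB(x_i,2a)$, a set of measure $O(a^2)$.

We use $\tilde\varphi$ in (2.3). By (3.4), the convective term tested with the fields $W^{\varphi(x_i)}$ is $O(\varepsilon^{1-3/\gamma}a\sum_iN_i^2)$. Therefore

$$\frac d{dt}\int\varrho u\cdot\tilde\varphi=\int_\Omega\big(\varrho u\cdot\partial_t\varphi+(\varrho u\otimes u-\mathbb S):\nabla\varphi\big)+\int\frac{\varrho^\gamma\operatorname{div}\tilde\varphi}{\mathrm{Ma}^2}-a\sum_i\mathcal F(v_i)\cdot\varphi(t,x_i)+o(1).\tag{6.1}$$

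Here $o(1)$ is meant in $L^1(0,T)$, uniformly for $\varphi$ bounded in $C^2$.

### 6.1 Fixed Mach number

Let $\mathrm{Ma}=1$, so that $\Theta=a\to0$.

*Pressure near the obstacles.* Fix $0\le g\in C_c^\infty(\overline D)$ with $g=1$ for $1\le r\le2$, and let $\psi=\chi(2y/R_\varepsilon)\nabla\Psi[g]$. We test (2.3), on a time interval $J$, with $\sum_i\psi((x-x_i)/a)$. This field is bounded and tends to zero in $L^1$, so the terms at the endpoints of $J$ vanish in the limit. The other terms are estimated by (3.4), (3.5) and (3.7). Using (3.2), we get

$$\frac1a\int_J\!\int_{S_\varepsilon}\varrho^\gamma\le c\,a\sum_i\int_J(N_i+a+E_i)\,dt+o(1)\le c|J|^{1/2}+o(1),\tag{6.2}$$

uniformly in $J$.

*The equation in $\Omega$.* Testing (2.3) with $\zeta\varphi$ gives

$$\partial_t(\zeta\varrho u)+\operatorname{div}(\zeta\varrho u\otimes u)+\nabla(\zeta\varrho^\gamma)=\operatorname{div}(\zeta\mathbb S)-F_\varepsilon\quad\text{in }\mathcal D'((0,T)\times\Omega),\tag{6.3}$$

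where $F_\varepsilon=(\mathbb S-\varrho^\gamma\mathbb I-\varrho u\otimes u)\nabla\zeta$. By (3.2), (3.4) and (6.2),

$$\int_J\!\int_\Omega|F_\varepsilon|\le c|J|^{1/2}+o(1).$$

The Arzelà–Ascoli theorem now gives, along a subsequence,

$$\varrho_\varepsilon\to\varrho\ \text{ in }C_w([0,T];L^\gamma),\qquad \zeta\varrho_\varepsilon u_\varepsilon\to\varrho u\ \text{ in }C_w([0,T];L^{2\gamma/(\gamma+1)}).$$

Both Lebesgue spaces embed compactly in $W^{-1,2}$. Hence the convective term converges to $\varrho u\otimes u$, and $(\varrho,u)$ solves the continuity equation in $\mathbb R^3$. It is a renormalized solution by [6].

Let $T_k\in C^1$ be concave, with $T_k(z)=z$ for $z\le k$ and $T_k$ constant for $z\ge2k$. For $0\le\theta\in C_c^\infty((0,T)\times\Omega)$, consider

$$\phi_\varepsilon=\theta\,\nabla\Delta^{-1}T_k(\varrho_\varepsilon),$$

where $\Delta^{-1}$ is taken in $\mathbb R^3$. By (3.1) and the renormalized equation, $\phi_\varepsilon$ is bounded in $L^\infty W^{1,\gamma}\subset L^\infty$ and $\partial_t\phi_\varepsilon$ is bounded in $L^2L^2$, uniformly in $k$ and $\varepsilon$. Using $\phi_\varepsilon$ in (6.3) and letting $k\to\infty$, we obtain

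$$\int\!\!\int\theta\zeta\varrho_\varepsilon^{\gamma+1}\le c(\theta).$$

So we may assume that $\zeta\varrho_\varepsilon^\gamma\to\overline p$ weakly in $L^{1+1/\gamma}_{\rm loc}$.

By (6.2), $\int\!\!\int_{S_\varepsilon}\varrho_\varepsilon^\gamma\to0$. We can thus pass to the limit in (6.1), using Proposition 3.1. We obtain (2.6) with $\overline p$ in place of $\varrho^\gamma$. Comparison with (6.3) shows that $F_\varepsilon\to\Gamma_L\lambda u$ weakly-$*$ in measures on $(0,T)\times\Omega$.

*Strong convergence of the density.* We follow [13] and [11]; bars now denote weak limits. For fixed $k$, we test (6.3) with $\phi_\varepsilon$, and the limit equation with $\phi=\theta\nabla\Delta^{-1}\overline{T_k(\varrho)}$. Three points differ from the usual computation.

First, $T_k(\varrho_\varepsilon)$ converges in $C_w([0,T];L^q)$ for all $q<\infty$. So $\phi_\varepsilon\to\phi$ uniformly, and

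$$\int\!\!\int F_\varepsilon\cdot\phi_\varepsilon\to\int\!\!\int\Gamma_L\lambda u\cdot\phi.$$

Second, $\nabla\phi_\varepsilon$ is bounded in $L^\infty L^q$ and $\zeta\to1$ in $L^q$. Hence $\zeta$ may be dropped from the viscous term.

Third, apart from compact terms, the inertial terms combine into the commutator

$$\int\!\!\int u_j\Big(\theta\zeta\varrho u_l\,\partial_j\partial_l\Delta^{-1}[T_k(\varrho)]-T_k(\varrho)\,\partial_j\partial_l\Delta^{-1}[\theta\zeta\varrho u_l]\Big).$$

It involves only the truncated momentum $\zeta\varrho u$, whose convergence was established above. By the div–curl lemma in the form of [11, Lemma 3.4], the bracket converges to its natural limit for every $t$, weakly in $L^q$ for $q<2\gamma/(\gamma+1)$. It therefore converges strongly in $L^2W^{-1,2}$.

The outcome is the effective viscous flux identity

$$\overline{\zeta\varrho^\gamma T_k(\varrho)}-\overline p\,\overline{T_k(\varrho)}=\nu\Big(\overline{T_k(\varrho)\operatorname{div}u}-\overline{T_k(\varrho)}\operatorname{div}u\Big).$$

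The left-hand side is nonnegative. To see this, pass to the limit in

$$\zeta(\varrho_\varepsilon^\gamma-z^\gamma)\big(T_k(\varrho_\varepsilon)-T_k(z)\big)\ge0,$$

and then choose $z$ pointwise so that $T_k(z)=\overline{T_k(\varrho)}$. As $\gamma>2$, we may let $k\to\infty$ and obtain $\overline{\varrho\operatorname{div}u}\ge\varrho\operatorname{div}u$ a.e.

The renormalized equations for $\varrho_\varepsilon\log\varrho_\varepsilon$ and $\varrho\log\varrho$, and the strong convergence of the initial densities, now give

$$\int_\Omega\big(\overline{\varrho\log\varrho}-\varrho\log\varrho\big)(\tau)=-\int_0^\tau\!\!\int_\Omega\big(\overline{\varrho\operatorname{div}u}-\varrho\operatorname{div}u\big)\le0.$$

By strict convexity, $\varrho_\varepsilon\to\varrho$ in $L^1$, and hence in $L^q$ for $q<\gamma$. Thus $\overline p=\varrho^\gamma$.

### 6.2 The energy inequality

The energy is weakly lower semicontinuous, so only the dissipation in (2.4) has to be examined. Fix $R\ge2$ and a smooth field $\varphi$, and put $h_i=\varphi(t,x_i)$.

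The set $\bigcup_iB(x_i,Ra)$ has vanishing measure. Hence the lower limit of the dissipation outside it is at least $\int_0^\tau\!\int_\Omega\mathbb S(\nabla u):\nabla u$.

Up to $O(|b_\varepsilon-b|)$, the dissipation inside it, including the boundary term, equals

$$a\sum_i\int_0^\tau\mathcal A_R(v_i,v_i)\,dt\ge a\sum_i\int_0^\tau\big(2\mathcal A_R(v_i,w^{h_i})-\Gamma_L|h_i|^2\big)\,dt.$$

By (4.5), (3.2) and (3.3), the lower limit of the right-hand side is at least

$$\Gamma_L\int_0^\tau\!\!\int_\Omega\lambda\big(2u\cdot\varphi-|\varphi|^2\big)-c(\varphi)R^{-1/2}.$$

Letting $R\to\infty$ and then $\varphi\to u$ in $L^2$, we get (2.7). This proves Theorem 2.1.

### 6.3 Low Mach number limit

Let $\mathrm{Ma}\to0$. By (3.1), $\varrho_\varepsilon\to1$ in $L^\infty L^2$, $\varrho_\varepsilon u_\varepsilon\to u$ weakly, $u\in L^\infty L^2$, and $\operatorname{div}u=0$. If $\varphi$ is solenoidal, the pressure drops out of (6.1), and Proposition 3.1 gives the friction term in (2.8). Only the convective term remains. We treat it by the local method of Lions and Masmoudi [14].

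Let $\theta_\ell$ be a mollifier of radius $\ell$. For $x$ in a compact subset of $\Omega$ and small $\ell$, define $\mathcal V_\varepsilon$ and $d_\varepsilon$ by

$$\mathcal V_\varepsilon(t,x)\cdot h=\int\varrho u\cdot\tilde\varphi_{x,h},\quad \varphi_{x,h}=\theta_\ell(x-\cdot)\,h,\qquad d_\varepsilon=\theta_\ell*\Big(1_{\Omega_\varepsilon}\frac{\varrho-1}{\mathrm{Ma}}\Big).$$

For fixed $\ell$, these functions are bounded together with all their $x$-derivatives, and $\mathcal V_\varepsilon-\theta_\ell*(\varrho u)\to0$ in the same norms.

In (6.1) we may replace $\varrho^\gamma$ by $\varrho^\gamma-1=\gamma(\varrho-1)+(\gamma-1)H(\varrho)$. We multiply the result by $\mathrm{Ma}$, and use (3.1) and $\operatorname{div}\tilde\varphi\to\operatorname{div}\varphi$ in $L^2$. Together with (1.1), this gives the acoustic system

$$\mathrm{Ma}\,\partial_td_\varepsilon+\operatorname{div}\mathcal V_\varepsilon\to0,\qquad \mathrm{Ma}\,\partial_t\mathcal V_\varepsilon+\gamma\nabla d_\varepsilon\to0\qquad\text{in }L^1(0,T;C_{\rm loc}).$$

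Consequently,

$$\mathcal V_\varepsilon\operatorname{div}\mathcal V_\varepsilon=-\mathrm{Ma}\,\partial_t(d_\varepsilon\mathcal V_\varepsilon)-\frac\gamma2\nabla d_\varepsilon^2+o(1).$$

The components of $\operatorname{curl}\mathcal V_\varepsilon$ correspond to solenoidal test functions in (6.1). Their time derivatives are therefore bounded in $L^1(0,T;C_{\rm loc})$, and $\operatorname{curl}\mathcal V_\varepsilon$ converges strongly in $L^2_{\rm loc}$. The identity

$$\operatorname{div}(\mathcal V\otimes\mathcal V)=\mathcal V\operatorname{div}\mathcal V+\operatorname{curl}\mathcal V\times\mathcal V+\tfrac12\nabla|\mathcal V|^2$$

then shows that, for solenoidal $\varphi\in C_c^\infty([0,T)\times\Omega)$,

$$\int\!\!\int\mathcal V_\varepsilon\otimes\mathcal V_\varepsilon:\nabla\varphi\to\int\!\!\int(\theta_\ell*u)\otimes(\theta_\ell*u):\nabla\varphi.$$

Finally, (3.1) implies

$$\limsup_{\varepsilon\to0}\|\varrho_\varepsilon u_\varepsilon\otimes u_\varepsilon-\mathcal V_\varepsilon\otimes\mathcal V_\varepsilon\|_{L^1(\operatorname{supp}\varphi)}\le c\,\ell.$$

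Letting $\ell\to0$, we obtain (2.8). This proves Theorem 2.2.

### 6.4 The role of the hypotheses

The spherical shape is what makes one density $\varrho_*$ invariant for all directions of the flow. This is why no regularity in time of $U$ is needed, not even in vacuum regions.

The second inequality in (2.1) keeps the weight $\omega$ within the range of Hardy's inequality. The no-slip condition is the formal limit $b\to\infty$. There $\Gamma_L=12\pi\mu\nu/(2\nu+\mu)$, in place of Stokes' $6\pi\mu$. However, $\varrho_*$ then behaves like $(r-1)^{-1}$ for all values of the viscosities, and the proof of Lemma 4.2 breaks down. We do not know whether Theorem 2.1 extends to that case.

If $\mathrm{Ma}^2/a$ has a finite positive limit, the pressure remains in the inner problem (1.5). We expect a nonlinear drag law in that regime, but we do not prove it.
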